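\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Commuting matrices without commuting lifts]{Commuting matrices without commuting lifts:\\ a short proof for every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Clercq recently constructed commuting matrices over $\F_p$ with no commuting lifts to $\Z/p^2\Z$: four matrices for $p=2$, three for $p=3$, and three for the primes $p\ge5$ that satisfy an arithmetic condition. We give a short proof using only polynomials and block matrices. One construction covers all odd primes and removes the arithmetic condition. It gives matrices of size $162$ for $p=3$ and $36p$ for $p\ge5$.
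\end{abstract}

\maketitle

\section{Introduction}

We say that pairwise commuting matrices over $\F_p$ \emph{lift} if they are the reductions of pairwise commuting matrices over $\Z/p^2\Z$.

\subsection*{Known results}
Two commuting matrices always lift (\cite[Lemma~6]{JP}, \cite[Lemma~2.8]{PSS}). De Clercq \cite{DC} showed that more matrices need not. He constructed the following tuples that do not lift.
\begin{itemize}
\item For $p=2$, four matrices of size $123$.
\item For $p=3$, three matrices of size $190$.
\item For $p\ge5$, three matrices, provided that $x^3+x+1$ has a root $\zeta\in\overline\F_p$ of even order whose Teichm\"uller lift to $W_2(\F_p(\zeta))$ is not a root. He reports that this condition holds for $5\le p<10^9$. The size is $1640$ for $p=11$ and $773493$ for $p=5$.
\end{itemize}
He also reports examples found by computer, of sizes $146$, $151$, $251$, $221$, $1372$ for $p=3,5,7,11,13$. Non-liftable Galois representations had been found by Merkurjev and Scavia \cite{MS}; De Clercq's matrices give such representations over the fields $\C((x_1))\cdots((x_d))$.

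\subsection*{What is new}
We prove the following theorem. It contains the three statements listed above, with their sizes and their Galois consequences, and it has no condition on $p$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $d,N$ be integers with
\[
\begin{cases}
d\ge4,\ N\ge123&\text{if }p=2,\\
d\ge3,\ N\ge162&\text{if }p=3,\\
d\ge3,\ N\ge36p&\text{if }p\ge5.
\end{cases}
\]
There are $d$ pairwise commuting nilpotent $N\times N$ matrices over $\F_p$ that do not lift. Hence the absolute Galois group of $\C((x_1))\cdots((x_d))$ has a continuous representation in $\GL_N(\F_p)$ that does not lift to $\GL_N(\Z/p^2\Z)$.
\end{theorem}

The proof in \cite{DC} encodes configurations of points and lines in $\Z^d$-graded modules (compare \cite{Sch}) and establishes a lifting criterion in terms of minors. It then treats $p=2$, $p=3$ and $p\ge5$ by three different configurations. The last case needs a cuspidal cubic, an averaging argument over Witt vectors, multidegrees found by computer, and a descent from $\F_p(\zeta)$ to $\F_p$.

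We use no lifting criterion, minors, field extensions or machine computation, and no configurations when $p$ is odd. The proof rests on one triviality:
\begin{equation}\tag{$*$}\label{star}
\text{\emph{over $\Z/p^2\Z$, a product of two matrices that both vanish modulo $p$ is zero.}}
\end{equation}
For odd $p$ the idea is the following. A commuting pair $S,T$ always lifts, but the relations $S^n=T^n=0$ need not lift with it, because $s^n-t^n$ can have repeated factors modulo $p$ (Lemma~\ref{lem:pair}). With a third matrix we can force these relations to lift at one matrix coefficient (Lemma~\ref{lem:triple}).

We take two ideas from \cite{DC}: passing to homogeneous lifts, and using the Fano configuration for $p=2$. Both are worked out here from scratch. Obstructions coming from $p$-th powers are familiar for Artinian algebras in more variables \cite{Zd,La}, and the pair in Lemma~\ref{lem:pair} is related to an example of McNinch \cite[Example~22]{McN}.

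Throughout, $\equiv$ means congruence modulo $p$, and a tilde denotes a lift to $\Z/p^2\Z$.

\section{Odd primes}

\begin{lemma}\label{lem:pair}
Let $n=9$ if $p=3$, and $n=2p$ if $p\ge5$. Over $\F_p$ there are commuting $4n\times4n$ matrices $S,T$ with $S^n=T^n=0$, a column vector $v$ and a row vector $\varphi$ such that
\begin{enumerate}
\item[(a)] $\varphi S^iT^jv=0$ whenever $i\le1$ or $j\le1$;
\item[(b)] $\wt\varphi\,(\wt S^n-\wt T^n)\,\wt v\ne0$ for all lifts $\wt S,\wt T,\wt v,\wt\varphi$ with $\wt S\wt T=\wt T\wt S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a quartic form $F\in\Z[s,t]$ and integers $g(0),g(1),\dots$ by
\[
\begin{array}{lll}
p=3:\quad & F=(s-t)^4, & g(i)=(i^3-i)/6;\\[3pt]
p\ge5: & F=(s^2-t^2)^2,\quad & g(i)=i/2\text{ for even }i,\quad g(i)=0\text{ for odd }i.
\end{array}
\]
The pair $(g(n-1),g(n))$ is $(84,120)$ in the first case and $(0,p)$ in the second. So in both cases
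\begin{equation}\label{eq:g}
g(0)=g(1)=0,\qquad g(n-1)\equiv g(n)\equiv0,\qquad p^2\nmid g(n).
\end{equation}
Modulo $p$, the polynomial $s^n-t^n$ equals $(s-t)^9$ or $(s^2-t^2)^p$ respectively, so it is divisible by $F^2$. Write
\begin{equation}\label{eq:id}
s^n-t^n=F^2G+pH,\qquad G,H\in\Z[s,t].
\end{equation}

Let $\lambda\colon\Z[s,t]\to\Z$ be the additive map sending $s^it^j$ to $g(i)$ if $i+j=n$, and to $0$ otherwise. It kills every multiple of $F$. Indeed, in the first case this says that the fourth difference of a cubic polynomial is zero, and in the second that $g(i+4)-2g(i+2)+g(i)=0$. Applying $\lambda$ to \eqref{eq:id} gives $g(n)=p\lambda(H)$.

Let $U=\F_p[s,t]/(F,t^n)$. Since $F$ is monic of degree $4$ in $s$, we have $\dim U=4n$. Let $S,T$ be multiplication by $s,t$ on $U$, and let $v=1\in U$. Then $S^n=T^n=0$ by \eqref{eq:id}. As $g(0)=0$, the map $\lambda$ also kills every multiple of $t^n$, so it induces a linear form $\varphi\colon U\to\F_p$. Now (a) follows from \eqref{eq:g}.

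For (b), we have $F(\wt S,\wt T)\equiv0$, so $F(\wt S,\wt T)^2=0$ by \eqref{star}. Substituting $\wt S,\wt T$ in \eqref{eq:id} gives
\[
\wt\varphi\,(\wt S^n-\wt T^n)\,\wt v=p\,\wt\varphi\,H(\wt S,\wt T)\,\wt v=p\lambda(H)=g(n)\ne0\quad\text{in }\Z/p^2\Z.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:triple}
Let $S,T$ be commuting $u\times u$ matrices over $\F_p$ with $S^m=T^m=0$, and let $v,\varphi$ satisfy \textup{(a)}. There are commuting nilpotent matrices $X,Y,Z$ of size $3u+6m$ with the following property. If $X,Y,Z$ lift, then there are lifts $\wt S,\wt T,\wt v,\wt\varphi$ with $\wt S\wt T=\wt T\wt S$ and
\[
\wt\varphi\,\wt S^k\,\wt v=\wt\varphi\,\wt T^k\,\wt v=0\qquad\text{for all }k\ge m.
\]
\end{lemma}

\begin{proof}
\emph{Construction.} Let $P$ be the matrix with columns $v,Sv,\dots,S^{m-1}v$, and let $Q$ be the matrix with rows $\varphi,\varphi T,\dots,\varphi T^{m-1}$. Then $SP=PJ$ and $QT=J'Q$, where $J$ is the $m\times m$ nilpotent Jordan block with ones below the diagonal and $J'$ is its transpose. Condition (a) gives
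\begin{equation}\label{eq:zero}
\varphi P=\varphi TP=0,\qquad Qv=QSv=0.
\end{equation}
Put $E=\begin{pmatrix}P&TP\end{pmatrix}$ and $E'=\begin{pmatrix}Q\\QS\end{pmatrix}$. Let $V=V_0\oplus\dots\oplus V_6$, with summands of dimensions $m,2m,u,u,u,2m,m$. The maps $X,Y,Z$ kill $V_6$ and send $V_i$ to $V_{i+1}$ by the following blocks.
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
\rule{0pt}{15pt}X_i&\binom I0&E&I&I&E'&(I\ \ 0)\\[6pt]
Y_i&\binom J0&SE&S&S&E'S&(0\ \ I)\\[6pt]
Z_i&\binom 0I&TE&T&T&E'T&(J'\ \,0)
\end{array}
\]
Let $A,B$ be two of $X,Y,Z$, and let $a,b$ be the corresponding two of $I,S,T$. Then $EB_0=bP$ and $A_5E'=Qa$. So the products $A_{i+1}B_i$ for $i=0,\dots,4$ are
\[
abP,\qquad abE,\qquad ab,\qquad E'ab,\qquad Qab.
\]
Since $ab=ba$, the matrices $X,Y,Z$ commute. They are clearly nilpotent. Suppose that they have commuting lifts $\wt X,\wt Y,\wt Z$.

\smallskip
\emph{Step 1: the lifts may be assumed to have the same block shape.} Write each lift as $\wt A=A'+A''$, where $A'$ consists of the blocks $i\to i+1$ and $A''\equiv0$ consists of the other blocks. Then $A''B''=0$ by \eqref{star}, and $A'B''+A''B'$ has no blocks $i\to i+2$. So $A'B'$ is the part of $\wt A\wt B$ in the blocks $i\to i+2$, and therefore $A'B'=B'A'$. Replace each $\wt A$ by $A'$, and call its blocks $\wt A_i$. Commutativity now reads $\wt A_{i+1}\wt B_i=\wt B_{i+1}\wt A_i$.

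\smallskip
\emph{Step 2: the middle.} Conjugating by $\mathrm{diag}(I,I,I,\wt X_2,\wt X_3\wt X_2,I,I)\equiv I$, we may assume that $\wt X_2=\wt X_3=I$. Put $\wt S=\wt Y_2$ and $\wt T=\wt Z_2$. Commutation with $\wt X$ gives
\[
\wt Y_1=\wt S\wt X_1,\quad \wt Y_3=\wt S,\quad \wt Y_4=\wt X_4\wt S,\qquad
\wt Z_1=\wt T\wt X_1,\quad \wt Z_3=\wt T,\quad \wt Z_4=\wt X_4\wt T.
\]
Then $\wt Y_3\wt Z_2=\wt Z_3\wt Y_2$ says that $\wt S\wt T=\wt T\wt S$. The matrices $\wt P=\wt X_1\wt X_0$ and $\wt Q=\wt X_5\wt X_4$ lift $P$ and $Q$. Let $\wt v$ be the first column of $\wt P$ and $\wt\varphi$ the first row of $\wt Q$.

\smallskip
\emph{Step 3: the left end.} The square matrix $(\wt X_0\ \ \wt Z_0)\equiv I$ is invertible. Hence $\wt Y_0=\wt X_0\alpha+\wt Z_0\beta$ for some $m\times m$ matrices $\alpha\equiv J$ and $\beta\equiv0$. Multiply on the left by $\wt X_1$. Since $\wt X_1\wt Y_0=\wt Y_1\wt X_0=\wt S\wt P$, and likewise $\wt X_1\wt Z_0=\wt T\wt P$, we get
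\[
\wt S\wt P=\wt P\alpha+\wt T\wt P\beta.
\]
By induction, $\wt S^k\wt P=\wt P\alpha^k+\wt T\wt P\beta_k$ with $\beta_k\equiv0$. Indeed, we can take $\beta_{k+1}=\beta\alpha^k+\alpha\beta_k$, because the remaining term $\wt T^2\wt P\beta\beta_k$ vanishes by \eqref{star}. Thus
\[
\wt\varphi\,\wt S^k\wt P=(\wt\varphi\wt P)\,\alpha^k+(\wt\varphi\,\wt T\wt P)\,\beta_k .
\]
For $k\ge m$, all four factors on the right vanish modulo $p$, by \eqref{eq:zero} and $J^m=0$. So the right side is zero by \eqref{star}. The first entry of the left side is $\wt\varphi\,\wt S^k\wt v$.

\smallskip
\emph{Step 4: the right end.} This is the transpose of Step 3, with $S$ and $T$ exchanged. Write $\wt Z_5=\gamma\wt X_5+\delta\wt Y_5$ with $\gamma\equiv J'$ and $\delta\equiv0$. Multiplying on the right by $\wt X_4$ gives $\wt Q\wt T=\gamma\wt Q+\delta\wt Q\wt S$. By induction $\wt Q\wt T^k=\gamma^k\wt Q+\delta_k\wt Q\wt S$ with $\delta_k\equiv0$. For $k\ge m$, \eqref{eq:zero} and \eqref{star} give
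\[
\wt Q\,\wt T^k\wt v=\gamma^k(\wt Q\wt v)+\delta_k(\wt Q\wt S\wt v)=0.
\]
The first entry of the left side is $\wt\varphi\,\wt T^k\wt v$.
\end{proof}

Apply Lemma~\ref{lem:triple} to the data of Lemma~\ref{lem:pair}, with $u=4n$ and $m=k=n$. By (b), the resulting three matrices do not lift. Their size is $18n$, which is $162$ for $p=3$ and $36p$ for $p\ge5$.

\section{The prime 2}

Let $R=\F_2[x,y,z,w]$ and
\[
\theta_1=x^2yz^3w,\qquad\theta_2=y^2zx^3w,\qquad\theta_3=z^2xy^3w.
\]
Let $R_i$ be the quotient of $R$ by all monomials that do not divide $\theta_i$. Let $M\subset R_1\oplus R_2\oplus R_3$ be the submodule generated by
\[
m_0=(w,w,w),\quad m_1=(0,yz,yz),\quad m_2=(zx,0,zx),\quad m_3=(xy,xy,0),
\]
and let $\mu_j$ be the monomial occurring in $m_j$. These data are invariant under the cyclic symmetry $x\to y\to z\to x$, $1\to2\to3\to1$. Each $\theta_i$ has $48$ monomial divisors. Seven of them are divisible by no $\mu_j$; for $\theta_1$ these are $1,x,x^2,y,z,z^2,z^3$. Hence $\dim M\le3\cdot41=123$.

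Suppose that the four commuting nilpotent operators $x,y,z,w$ on $M$ lift. Then $M$ is the reduction of a $(\Z/4\Z)[x,y,z,w]$-module $\wt M$ that is free over $\Z/4\Z$. Let $\varphi_i\colon M\to\F_2$ take the coefficient of $\theta_i$ in the $i$-th component. Choose lifts $\wt m_j\in\wt M$ and $\wt\varphi_i\colon\wt M\to\Z/4\Z$, and put
\[
g_{ij}=\wt\varphi_i\bigl((\theta_i/\mu_j)\,\wt m_j\bigr)\in\Z/4\Z\qquad(1\le i\le3,\ 0\le j\le3).
\]
Then $g_{ij}$ is odd for $i\ne j$. For a monomial $\nu$ dividing $\theta_i$, let $c_i^\nu$ be multiplication by $\theta_i/\nu$ followed by $\wt\varphi_i$. Modulo $2$, this linear form takes the coefficient of $\nu$ in the $i$-th component. If $\mu_j$ divides $\nu$, it sends $(\nu/\mu_j)\wt m_j$ to $g_{ij}$.

In each row of the following table, the form and the vector both vanish modulo $2$. By \eqref{star} the form kills the vector, which gives the equation in the last column.
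\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\nu&\text{form}&\text{vector}&\text{equation}\\ \hline
yz^3&c_1^\nu&z^2\,\wt m_1&g_{11}=0\\
y^2zw&c_2^\nu-c_3^\nu&yw\,\wt m_1-y^2z\,\wt m_0&g_{21}-g_{31}=g_{20}-g_{30}\\
xyz&c_1^\nu+c_2^\nu+c_3^\nu&x\,\wt m_1+y\,\wt m_2+z\,\wt m_3&\sum_{i,j=1}^3g_{ij}=0
\end{array}
\]
To check the vanishing modulo $2$, note that the part of $M$ of multidegree $\nu$ is spanned by the elements $(\nu/\mu_j)m_j$ with $\mu_j\mid\nu$. In the three rows these elements are
\begin{gather*}
z^2m_1=0;\qquad yw\,m_1=y^2z\,m_0=(0,\nu,\nu);\\
x\,m_1=(0,\nu,\nu),\quad y\,m_2=(\nu,0,\nu),\quad z\,m_3=(\nu,\nu,0).
\end{gather*}

The same argument proves the cyclic shifts of the three equations. The first gives $g_{11}=g_{22}=g_{33}=0$. Adding the three shifts of the second gives $g_{21}+g_{32}+g_{13}=g_{31}+g_{12}+g_{23}$. The third then becomes
\[
2\,(g_{21}+g_{32}+g_{13})=0\quad\text{in }\Z/4\Z.
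\]
This is impossible, since a sum of three odd elements is odd. So the four operators do not lift.

\section{End of the proof of Theorem~\ref{thm:main}}

To increase $d$, append zero matrices. To increase $N$, replace each matrix $A$ by $A\oplus0$. If the enlarged matrices had commuting lifts, the off-diagonal blocks of those lifts would vanish modulo $p$. By \eqref{star}, their upper left blocks would be commuting lifts of the original matrices. This gives nilpotent matrices $A_1,\dots,A_d$ that do not lift, for all the stated $d$ and $N$.

The absolute Galois group of $\C((x_1))\cdots((x_d))$ is $\widehat\Z^d$. Sending its standard generators $\sigma_l$ to the commuting invertible matrices $I+A_l$ defines a continuous representation in $\GL_N(\F_p)$. If $\wt\rho$ were a lift of it, the matrices $\wt\rho(\sigma_l)-I$ would be commuting lifts of the $A_l$.\qed

\section{Two complements}

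Neither remark is used in the proof of Theorem~\ref{thm:main}.

\begin{remark}[Smaller matrices]
In Lemma~\ref{lem:pair} we may replace $U$ by $\F_p[s,t]/\mathfrak a$, where
\[
\mathfrak a=\{f:\lambda(fh)\equiv0\text{ for all }h\}.
\]
This homogeneous ideal contains $F$, and by \eqref{eq:g} it contains $s^{n-1}$ and $t^{n-1}$. The proofs of (a) and (b) are unchanged. The quotient vanishes in degrees above $n$. Its part of degree $j\le n$ has dimension at most $\min(j+1,\,4,\,n-j+1)$; the last bound holds because this part embeds in the dual of the space of forms of degree $n-j$. So Lemma~\ref{lem:triple} applies with $u\le4n-8$, $m=n-1$ and $k=n$, and gives size at most $18n-30$.

For $p\ge11$ we may also use the first choice of $F$ and $g$, with $n=p$. Indeed, \eqref{eq:g} holds because $g(i)=(i-1)i(i+1)/6$, and \eqref{eq:id} holds because $p\ge8$. The resulting sizes are below those of the computer examples reported in \cite{DC}:
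\[
\begin{array}{l|ccccc}
p&3&5&7&11&13\\ \hline
\text{smallest size in \cite{DC}}&146&151&251&221&1372\\
18n-30&132&150&222&168&204
\end{array}
\]
We do not claim that these sizes are minimal.
\end{remark}

\begin{remark}[The number of matrices]
For odd $p$, three matrices are necessary because pairs lift. The case of three matrices over $\F_2$ is left open in \cite{DC}. It is settled by a result in a recent preprint of Scavia \cite[Theorem~1.7]{Sc}, which he applies to closed $3$-manifold groups. Let $V$ be a finite-dimensional $\F_2$-representation of a group $\Gamma$, and let $o(V)\in H^2(\Gamma,\operatorname{End}V)$ be the obstruction to lifting it modulo $4$. His result states that $\operatorname{tr}(o(V)\cup\xi)=0$ in $H^3(\Gamma,\F_2)$ for every $\xi\in H^1(\Gamma,\operatorname{End}V)$.

For $\Gamma=\Z^3$, Poincar\'e duality then forces $o(V)=0$, so three commuting invertible matrices over $\F_2$ lift. Any commuting triple is a direct sum of triples in which each matrix is invertible or nilpotent, and adding $I$ to the nilpotent ones reduces us to the invertible case. Given Scavia's result, the bound on $d$ in Theorem~\ref{thm:main} is therefore optimal for every prime.
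\end{remark}

\begin{thebibliography}{9}

\bibitem{DC} C. De Clercq, \emph{Three commuting matrices whose lifts never commute}, arXiv:2611.30952 (2026).

\bibitem{JP} S. Jambor and W. Plesken, \emph{Normal forms for matrices over uniserial rings of length two}, J. Algebra \textbf{358} (2012).

\bibitem{La} A. Langer, \emph{Lifting zero-dimensional schemes and divided powers}, arXiv:1711.05252.

\bibitem{McN} G. McNinch, \emph{On the centralizer of the sum of commuting nilpotent elements}, J. Pure Appl. Algebra \textbf{206} (2006).

\bibitem{MS} A. Merkurjev and F. Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, J. Amer. Math. Soc. (2026).

\bibitem{PSS} A. Prasad, P. Singla and S. Spallone, \emph{Similarity of matrices over local rings of length two}, Indiana Univ. Math. J. \textbf{64} (2015).

\bibitem{Sc} F. Scavia, \emph{The lifting problem for Galois representations of global fields}, arXiv:2611.17255 (2026).

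\bibitem{Sch} R. F. Schmiermann, \emph{Murphy's law on a fixed locus of the Quot scheme}, arXiv:2307.16272.

\bibitem{Zd} M. Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, arXiv:1603.05104.

\end{thebibliography}

\end{document}
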